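\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\toas}{\xrightarrow{\text{a.s.}}}
\newcommand{\eqD}{\stackrel{\mathcal D}{=}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A Proof by Symmetry of the Central Limit Theorem \\
for the Spike MUSIC Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the estimation of angles of arrival when the number of
sensors and the number of observations are large and comparable. For
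bi-unitarily invariant noise, Hachem, Loubaton, Mestre, Najim and Vallet
proved that their Spike MUSIC estimator has Gaussian fluctuations of order
$n^{-3/2}$. A short and self-contained proof of their theorem is given here.
At a true angle, the derivative of the suitably phased steering vector is
almost orthogonal to the signal subspace. In such a direction, the invariance
of the noise produces the Gaussian limit, and the variance is determined by
first order quantities. No second order analysis of eigenvalues or resolvents
is needed, and the two hypotheses of the original theorem on speeds of
convergence can be dropped.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Subspace methods locate the sources seen by an antenna array from the leading
eigenvectors of a sample covariance matrix. With $N$ sensors, $n$ observations
and $r$ sources, the data form the $N\times n$ matrix
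\[
\Sigma_n = X_n + B_n S_n^* , \qquad
B_n = \begin{bmatrix} b(\varphi_1) & \cdots & b(\varphi_r) \end{bmatrix} .
\]
Here $X_n$ is the noise, the $n\times r$ matrix $S_n$ contains the signals,
$\varphi_1,\ldots,\varphi_r$ are the unknown angles, and
\begin{equation}
\label{eq-b}
b(\varphi) = N^{-1/2}\bigl[\exp(-\imath D\ell\varphi)\bigr]_{\ell=0}^{N-1}
\end{equation}
is the steering vector, $D>0$ being a constant. Let $\Pi$ be the orthogonal
projection on the range of $B_n$, called the signal subspace. The function
$b(\varphi)^*\Pi b(\varphi)$ peaks at the $\varphi_k$, and the MUSIC algorithm
\cite{schmidt} looks for its peaks after replacing $\Pi$ by the projection on
the $r$ leading eigenvectors of $\Sigma_n\Sigma_n^*$.

When $N$ grows in proportion to $n$, these eigenvectors in general keep a
nonzero angle with the signal subspace. This angle and the limits of the
corresponding eigenvalues were computed by Benaych-Georges and Nadakuditi
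\cite{bgn}. Hachem, Loubaton, Mestre, Najim and Vallet \cite{hlmnv}
compensated for the angle by weighting the eigenvectors, and named the
resulting method Spike MUSIC. Their main result \cite[Th.~4]{hlmnv} is a
Central Limit Theorem (CLT) for the estimated angles.

The proof in \cite{hlmnv} represents the sample projections as contour
integrals and expands the integrands around their limits. Three families of
residues are computed, and the remainders are bounded. This calls for a
Poincar\'e-Nash inequality on the unitary group, a CLT for bilinear forms of
resolvents, and the convergence and $\sqrt n$-tightness of the isolated
eigenvalues, which are taken or adapted from \cite{bgn}. The only other proof
that we know of is due to Vallet, Mestre and Loubaton \cite{vml-perf}. It is
restricted to Gaussian noise, but also treats correlated or closely spaced
sources. It rests on a CLT for general bilinear forms of the estimated
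projection, which is the subject of a separate paper \cite{vml-clt}.

We show here that the theorem of \cite{hlmnv} follows from first order
information and symmetry. Spike MUSIC maximizes $b(\varphi)^*Mb(\varphi)$,
where $M$ is a function of $\Sigma_n\Sigma_n^*$, and its error is governed by
$b(\varphi_k)^*Mb'(\varphi_k)$. If phases are measured from the middle of the
array, then $b'(\varphi_k)$ has a norm of order $N$ while
$\Pi b'(\varphi_k)$ \emph{remains bounded}. The fluctuations of $\Pi M\Pi$
are therefore irrelevant, and only the block $\Pi M(I-\Pi)$ contributes. The
law of this block is invariant under rotations of the orthogonal complement of
the signal subspace. Its entries are thus asymptotically Gaussian, with a
covariance given by the limit of $B_n^*M(I-\Pi)MB_n$. That limit is obtained by
applying one first order result twice, to $M$ and to $M^2$.

The contribution of the paper is this reduction; the individual tools have
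precedents. The uniform distribution of the noise component of a sample
eigenvector appears in Paul \cite{paul}. It is used to obtain Gaussian
eigenvector entries by Lebeau, Chatelain and Couillet \cite{lcc} and by Chen and
Kunisky \cite{ck}. Our first order result is a form of those of
\cite{bgn,hlmnv}. We prove it by reducing to $r\times r$ matrices in the spirit
of \cite{bgn}, and then reading the outliers from the spectral measure in the
direction of the signal, as Noiry \cite{noiry} does for Wigner and Wishart
models. The discretization in $\varphi$, the consistency argument of Hannan
\cite{hannan} and the final Taylor expansion are used as in \cite{hlmnv}.
Centering the array is a standard convention \cite{vantrees}, and an asymptotic
version of it underlies the decomposition of $b'$ in \cite[Sec.~5]{hlmnv}. No
result of these papers is assumed below.

\subsection*{Assumptions and Notations}

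The first four hypotheses are those of \cite{hlmnv}, where the second one is
phrased through a singular value decomposition with Haar factors.

\begin{assumption}\label{A-dim}
$N\le n$, and $N/n\to c\in(0,1]$ as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{A-inv}
For all deterministic unitary matrices $W$ and $\widetilde W$, the matrices
$WX_n\widetilde W$ and $X_n$ have the same law.
\end{assumption}

\begin{assumption}\label{A-m}
There is a probability measure $\nu$ carried by
$[\lambda_-,\lambda_+]\subset[0,\infty)$ such that, for each
$z\in\CC_+=\{z:\Im z>0\}$,
\[
\frac1N\tr(X_nX_n^*-zI_N)^{-1}\toas m(z)=\int\frac{\nu(dt)}{t-z} .
\]
\end{assumption}

\begin{assumption}\label{A-norm}
$\|X_nX_n^*\|\toas\lambda_+$.
\end{assumption}

\begin{assumption}\label{A-P}
The integer $r$ and the distinct angles
$\varphi_1,\ldots,\varphi_r\in[0,\pi/D]$ are fixed. The matrices $S_n$ are
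deterministic, and $S_n^*S_n\to O^2$, where
$O=\diag(\omega_1,\ldots,\omega_r)$ and $\omega_1\ge\cdots\ge\omega_r>0$.
\end{assumption}

The $\omega_k$ are listed with their multiplicities. Set
$\tilde m(z)=cm(z)-(1-c)/z$ and $g(z)=zm(z)\tilde m(z)$. For $x>\lambda_+$,
\[
g(x)=\Bigl(\int\frac{\nu(dt)}{x-t}\Bigr)
\Bigl(1+c\int\frac{t\,\nu(dt)}{x-t}\Bigr) ,
\]
so that $g>0$ and $g'<0$ on $(\lambda_+,\infty)$, and $g$ vanishes at infinity.

\begin{assumption}\label{A-sep}
$\omega_r^2\lim_{x\downarrow\lambda_+}g(x)>1$, the limit being possibly
infinite.
\end{assumption}

We can then define $\rho_1\ge\cdots\ge\rho_r>\lambda_+$, and a positive
continuous function $\zeta$ on $(\lambda_+,\infty)$, by
\begin{equation}
\label{eq-rho-zeta}
\omega_k^2\,g(\rho_k)=1, \qquad \zeta(x)=\frac{g'(x)}{m(x)g(x)} .
\end{equation}

Assumptions \ref{A-dim}--\ref{A-sep} are in force throughout. The CLT of
\cite{hlmnv} requires in addition that $S_n^*S_n-O^2=\mathcal O(n^{-1/2})$, and
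that the error in Assumption \ref{A-m} be $o(n^{-1/2})$ in probability. We use
neither condition.

\subsubsection*{Notations.}
The eigenvalues of $\Sigma_n\Sigma_n^*$ are written
$\hat\lambda_1\ge\cdots\ge\hat\lambda_N$, with orthonormal eigenvectors
$\hat u_1,\ldots,\hat u_N$. Matrix norms are spectral norms,
$\Pi^\perp=I-\Pi$, and $\eqD$ means equality in law. The centered circular
complex Gaussian law with covariance $T$ is $\mathcal{CN}(0,T)$; degenerate
Gaussian laws are allowed. We usually omit the index $n$.

\subsection*{Paper organization}
Section \ref{prelim} contains two lemmas on invariant random matrices and one
on steering vectors. Section \ref{first} gives the first order behavior of
functions of $\Sigma\Sigma^*$ on the signal subspace. The estimator is defined
and shown to be consistent in Section \ref{algo}. The CLT is stated and proved
in Section \ref{second}.

\section{Preliminary mathematical results}
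\label{prelim}

We use two textbook facts. The first is the concentration of measure on the
sphere \cite[Th.~5.1.4]{vershynin}. There is an absolute constant $\kappa>0$
such that, if $w$ is uniform on the unit sphere of $\CC^d$ and $\Psi$ is an
$L$-Lipschitz complex function on this sphere, then
\begin{equation}
\label{eq-levy}
\PP\bigl(|\Psi(w)-\EE\Psi(w)|>\varepsilon\bigr)\le
4\exp(-\kappa d\varepsilon^2/L^2) .
\end{equation}
The second is the Stieltjes inversion formula \cite[App.~B]{bai-sil}. A
probability measure $\mu$ on $\RR$ is determined by
$h(z)=\int(t-z)^{-1}\mu(dt)$, $z\in\CC_+$, and
$\mu([a,a'])=\lim_{\eta\downarrow0}\pi^{-1}\int_a^{a'}\Im h(t+\imath\eta)\,dt$
whenever $a$ and $a'$ are not atoms.

\subsection*{Invariant random matrices}

Given a deterministic orthogonal projection $E$, let $\mathcal U_E$ be the
group of unitary matrices $W$ such that $WE=E$. It is a copy of the unitary
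group of $\ker E$. We call a random square matrix $A$ \emph{$E$-invariant} if
$W^*AW\eqD A$ for every $W\in\mathcal U_E$. The same equality then holds when
$W$ is Haar distributed on $\mathcal U_E$ and independent of $A$. The case
$E=0$ is the usual unitary invariance.

\begin{lemma}
\label{lm-lln}
Let $d=N$ or $d=n$. Let $A=A_n$ be an $E$-invariant $d\times d$ matrix, where
$E=E_n$ has a fixed rank $q\ge0$, and suppose that $\|A\|\le C$ for a constant
$C$. Put
\[
\bar A=EAE+\frac{\tr\bigl((I-E)A\bigr)}{d-q}\,(I-E) .
\]
Let $\mathcal X_n\subset\CC^d$ be deterministic sets of vectors with uniformly
bounded norms, whose cardinalities grow at most polynomially. Then
\[
\max_{x,y\in\mathcal X_n}|x^*(A-\bar A)y|\toas0 .
\]
\end{lemma}

\begin{proof}
By polarization and scaling, we may take $x=y$ and $\|x\|\le1$. Let $W$ be Haar
distributed on $\mathcal U_E$ and independent of $A$. Replacing $A$ by $W^*AW$
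does not change $\bar A$, so
\[
x^*(A-\bar A)x\eqD(Wx)^*A(Wx)-x^*\bar Ax .
\]
Now $Wx=Ex+\|x-Ex\|\,w$ with $w$ uniform on the unit sphere of $\ker E$. Given
$A$, the form $(Wx)^*A(Wx)$ is a $2C$-Lipschitz function of $w$. Its mean is
$x^*\bar Ax$, because $\EE w=0$ and $\EE ww^*=(I-E)/(d-q)$. By \eqref{eq-levy},
$\PP(|x^*(A-\bar A)x|>\varepsilon)$ is exponentially small in $n$, uniformly in
$x$. The union bound and the Borel-Cantelli lemma give the result.
\end{proof}

\begin{lemma}
\label{lm-clt}
Let $A$ be a $\Pi$-invariant $N\times N$ matrix such that
$B^*A\Pi^\perp A^*B$ converges in probability to a deterministic matrix $T$. Let
$\Delta$ be a deterministic $N\times r$ matrix with $\Pi\Delta=0$ and
$\Delta^*\Delta\to\tau I_r$, $\tau>0$. Then $\sqrt N\,B^*A\Delta$ converges in
law to an $r\times r$ matrix with independent $\mathcal{CN}(0,\tau T)$ columns.
\end{lemma}

\begin{proof}
Take $W$ Haar distributed on $\mathcal U_\Pi$, and an $N\times r$ matrix $Z$ with
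independent $\mathcal{CN}(0,\Pi^\perp)$ columns, both independent of $A$. The
matrices $W\Delta(\Delta^*\Delta)^{-1/2}$ and $Z(Z^*Z)^{-1/2}$ are orthonormal
$r$-frames of $\ker\Pi$ whose laws are invariant under $\mathcal U_\Pi$. This
compact group acts transitively on such frames, so the two laws coincide. Since
$WB=B$,
\[
\sqrt N\,B^*A\Delta\;\eqD\;\sqrt N\,B^*AW\Delta\;\eqD\;
(B^*AZ)\,(Z^*Z/N)^{-1/2}(\Delta^*\Delta)^{1/2} .
\]
Given $A$, the columns of $B^*AZ$ are independent with law
$\mathcal{CN}(0,B^*A\Pi^\perp A^*B)$. They therefore converge jointly in law to
independent $\mathcal{CN}(0,T)$ vectors. Finally, $Z^*Z/N\to I_r$ in probability
by the law of large numbers.
\end{proof}

\subsection*{Steering vectors}

From now on we multiply \eqref{eq-b} by $\exp(\imath D(N-1)\varphi/2)$, that is,
we take
\[
b(\varphi)=N^{-1/2}\Bigl[\exp\Bigl(-\imath D\bigl(\ell-\tfrac{N-1}2\bigr)
\varphi\Bigr)\Bigr]_{\ell=0}^{N-1}, \qquad \varphi\in\RR .
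\]
This replaces $B$ by $B\Phi$ with $\Phi$ diagonal and unitary, and we replace
$S$ by $S\Phi$. The matrices $\Sigma$ and $\Pi$ and all the forms
$b(\varphi)^*Ab(\varphi)$ are unchanged. So is Assumption \ref{A-P}, because
$O$ is diagonal. As $\|b^{(j)}\|\le(DN/2)^j$, Leibniz's rule gives, for any
$N\times N$ matrix $A$,
\begin{equation}
\label{eq-leibniz}
\Bigl|\frac{d^j}{d\varphi^j}\,b(\varphi)^*Ab(\varphi)\Bigr|\le(DN)^j\|A\| .
\end{equation}

\begin{lemma}
\label{lm-b}
We have $b(\psi)^*b(\varphi)=K_N(\varphi-\psi)$, where
\[
K_N(t)=\frac{\sin(NDt/2)}{N\sin(Dt/2)},
\]
$K_N(0)=1$, $K_N'(0)=0$ and $K_N''(0)=-D^2(N^2-1)/12$. For $j=0,1,2$,
$K_N^{(j)}=\mathcal O(N^{j-1})$ uniformly on compact subsets of
$\{0<|t|<2\pi/D\}$. With $B'=[\,b'(\varphi_1)\ \cdots\ b'(\varphi_r)\,]$,
\begin{gather*}
B^*B\to I_r, \qquad \|\Pi-BB^*\|\to0, \\
\|\Pi B'\|=\mathcal O(1), \qquad N^{-2}(B')^*B'\to(D^2/12)\,I_r .
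\end{gather*}
\end{lemma}

\begin{proof}
The scalar product equals
$N^{-1}\sum_{\ell}\cos\bigl(D(\ell-\frac{N-1}2)t\bigr)$ at $t=\varphi-\psi$.
This gives the values at $0$ and the closed form, from which the bounds follow by
differentiation. The $(l,k)$ entries of $B^*B$, $B^*B'$ and $(B')^*B'$ are the
values of $K_N$, $K_N'$ and $-K_N''$ at $\varphi_k-\varphi_l$. Together with
$\Pi=B(B^*B)^{-1}B^*$, this yields the last four assertions.
\end{proof}

\section{Functions of the Perturbed Matrix: First Order Behavior}
\label{first}

We begin with the resolvent and then pass to continuous functions.

\begin{proposition}
\label{prop-res}
For each $z\in\CC_+$,
\[
B^*(\Sigma\Sigma^*-zI)^{-1}B\toas
\diag\Bigl(\frac{m(z)}{1-\omega_k^2g(z)}\Bigr)_{k=1}^r .
\]
\end{proposition}

\begin{proof}
Let $Q$, $\widetilde Q$ and $G$ be the inverses of $XX^*-zI$, $X^*X-zI$ and
$\Sigma\Sigma^*-zI$. These three matrices, as well as $QX$, $Q^*X$ and
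$\Sigma^*G$, have norms at most $\sup_{t\ge0}(1+\sqrt t)/|t-z|$.

We apply Lemma \ref{lm-lln} with $E=0$. The matrices $Q$ and $\widetilde Q$ are
unitarily invariant, and their normalized traces tend a.s.\ to $m(z)$ and
$\tilde m(z)$. For $Y=QXS$ or $Y=Q^*XS$, the matrix $YY^*$ is unitarily
invariant, bounded and of rank at most $r$, so $B^*YY^*B\toas0$. Hence, almost
surely,
\begin{equation}
\label{eq-iso}
\begin{gathered}
B^*QB\to m(z)I_r, \qquad S^*\widetilde QS\to\tilde m(z)O^2, \\
B^*QXS\to0, \qquad S^*X^*QB\to0 .
\end{gathered}
\end{equation}

Consider the bounded $r\times r$ matrices $F=B^*GB$ and
$H=S^*\Sigma^*GB=S^*X^*GB+S^*SF$. Since
$\Sigma\Sigma^*-XX^*=BS^*\Sigma^*+XSB^*$, the resolvent identity reads
\[
GB=QB(I_r-H)-QXSF .
\]
Multiply on the left by $B^*$ and by $S^*X^*$, and use
$I-X^*QX=-z\widetilde Q$ and \eqref{eq-iso}. Almost surely,
\begin{align*}
F&=B^*QB\,(I_r-H)-B^*QXS\,F=m(z)(I_r-H)+o(1), \\
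H&=S^*X^*QB\,(I_r-H)-z\,S^*\widetilde QS\,F=-z\tilde m(z)O^2F+o(1) .
\end{align*}
Therefore $(I_r-g(z)O^2)F\toas m(z)I_r$. As $m(z)\ne0$, the matrix
$I_r-g(z)O^2$ must be invertible, and the result follows.
\end{proof}

By Assumptions \ref{A-norm} and \ref{A-P}, we have almost surely
\begin{equation}
\label{eq-top}
\limsup_n\hat\lambda_1\le\bigl(\sqrt{\lambda_+}+\omega_1\bigr)^2 .
\end{equation}

\begin{theorem}
\label{th-f}
Let $f:\RR\to\RR$ be bounded, continuous, and zero on $(-\infty,\lambda_+]$. Then
\[
B^*f(\Sigma\Sigma^*)B\toas
\diag\Bigl(\frac{f(\rho_k)}{\zeta(\rho_k)}\Bigr)_{k=1}^r .
\]
\end{theorem}

\begin{proof}
Fix a unit vector $x\in\CC^r$ and consider the probability measures
\[
\mu_n=\|Bx\|^{-2}\sum_{j=1}^N|\hat u_j^*Bx|^2\,\delta_{\hat\lambda_j} .
\]
Almost surely, they are tight by \eqref{eq-top}, and by Proposition
\ref{prop-res} their Stieltjes transforms converge on a countable dense subset of
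$\CC_+$ to $h=\sum_k|x_k|^2h_k$, where $h_k=m/(1-\omega_k^2g)$. Hence $\mu_n$
a.s.\ converges weakly to a probability measure $\mu$ with Stieltjes transform
$h$.

The function $h_k$ is meromorphic near the half-line $(\lambda_+,\infty)$ and
real on it. Its only pole on this half-line is $\rho_k$, which is simple since
$g'<0$. By \eqref{eq-rho-zeta}, the polar part is
\[
\frac{m(\rho_k)}{\omega_k^2\,g'(\rho_k)}\,\frac1{\rho_k-z}
=\frac1{\zeta(\rho_k)}\,\frac1{\rho_k-z} .
\]
By the inversion formula, the restriction of $\mu$ to $(\lambda_+,\infty)$ is
$\sum_k|x_k|^2\zeta(\rho_k)^{-1}\delta_{\rho_k}$. Integrating $f$ gives
$x^*B^*f(\Sigma\Sigma^*)Bx\toas\sum_k|x_k|^2f(\rho_k)/\zeta(\rho_k)$, and we
conclude by polarization.
\end{proof}

\begin{corollary}
\label{cor-gap}
Almost surely, $\limsup_n\hat\lambda_{r+1}\le\lambda_+$ and
$\liminf_n\hat\lambda_r\ge\rho_r$.
\end{corollary}

\begin{proof}
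The maps $\Sigma^*$ and $X^*$ agree on $\ker\Pi$, which has codimension $r$, so
$\hat\lambda_{r+1}\le\|X\|^2$ by the min-max principle. Next, let
$\lambda_+<a<\rho_r$, and apply Theorem \ref{th-f} to a function $f$ which is
zero on $(-\infty,a]$ and positive elsewhere. The limit is invertible, so
$f(\Sigma\Sigma^*)$ eventually has rank at least $r$. This means that
$\hat\lambda_r>a$.
\end{proof}

\section{The Spike MUSIC Estimator}
\label{algo}

\subsection*{Description of the estimator}

The localization function introduced in \cite{hlmnv} is
\begin{equation}
\label{eq-chi}
\hat\chi(\varphi)=\sum_{k=1}^r\zeta(\hat\lambda_k)\,|b(\varphi)^*\hat u_k|^2 .
\end{equation}
By Corollary \ref{cor-gap}, it is a.s.\ well defined for large $n$. For each $k$,
fix a compact interval $J_k$ of length at most $\pi/D$ which has $\varphi_k$ in
its interior and contains no other $\varphi_l$. The estimate $\hat\varphi_{k,n}$
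is a measurably chosen maximizer of $\hat\chi$ on $J_k$. We regard $\hat\chi$ as
a $2\pi/D$-periodic function on $\RR$, so that the search is two-sided even when
$\varphi_k$ is $0$ or $\pi/D$.

Choose constants $\lambda_+<a_1<a_2<\rho_r$ and
$a_3>\max\{\rho_1,(\sqrt{\lambda_+}+\omega_1)^2\}$. Let $f$ be a bounded
continuous real function equal to $0$ on $(-\infty,a_1]$ and to $\zeta$ on
$[a_2,a_3]$, and set
\[
M=f(\Sigma\Sigma^*) .
\]
By Corollary \ref{cor-gap} and \eqref{eq-top},
$M=\sum_{k\le r}\zeta(\hat\lambda_k)\hat u_k\hat u_k^*$ a.s.\ for large $n$. We may
therefore take $\hat\chi(\varphi)=b(\varphi)^*Mb(\varphi)$ in all that follows,
without affecting a.s.\ limits or limits in law.

The Hermitian matrix $M$ has norm at most $\sup|f|$. It is $\Pi$-invariant,
since $W^*\Sigma=W^*X+BS^*\eqD\Sigma$ for $W\in\mathcal U_\Pi$. Moreover, Theorem
\ref{th-f} applied to $f$ and to $f^2$ gives
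\begin{equation}
\label{eq-M}
B^*MB\toas I_r, \qquad
B^*M^2B\toas\diag\bigl(\zeta(\rho_k)\bigr)_{k=1}^r .
\end{equation}

\subsection*{First order analysis}

We compare $\hat\chi$ with the deterministic function
\[
\chi_0(\varphi)=b(\varphi)^*BB^*b(\varphi)=\sum_{l=1}^rK_N(\varphi-\varphi_l)^2 .
\]
This leads to the following statement, which is \cite[Th.~3]{hlmnv}.

\begin{theorem}
\label{th-cons}
For each $k$, $n(\hat\varphi_{k,n}-\varphi_k)\toas0$. In particular,
$\hat\varphi_{k,n}$ is a.s.\ a local maximum of $\hat\chi$ for large $n$.
\end{theorem}

The comparison is made in the next proposition, whose second part is kept for
Section \ref{second}.

\begin{proposition}
\label{prop-unif}
Almost surely, $\sup_{\RR}|\hat\chi-\chi_0|\to0$, and
$N^{-2}\hat\chi''(\varphi_k)\to-D^2/6$ for each $k$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lm-lln} with $A=M$ and $E=\Pi$. Almost surely, $M$ has rank
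$r$ for large $n$, so $\tr(\Pi^\perp M)$ is bounded. Since $\|\Pi-BB^*\|\to0$
and $B^*MB\toas I_r$, we get $\|\bar M-BB^*\|\toas0$.

Let $\mathcal X_n$ consist of the vectors $b(\varphi)$ for $\varphi$ in a regular
grid of $N^2$ points of $[0,2\pi/D]$, and of the vectors
$N^{-j}b^{(j)}(\varphi_k)$ for $j\le2$ and $k\le r$. The lemma shows that, almost
surely, the function $\hat\chi-\chi_0=b^*(M-BB^*)b$ tends to zero uniformly on the
grid, and its second derivative at $\varphi_k$ is $o(N^2)$. This periodic function
is $\mathcal O(N)$-Lipschitz by \eqref{eq-leibniz}, which proves the first claim.
The second follows because $\chi_0''(\varphi_k)=2K_N''(0)+\mathcal O(N)$ by Lemma
\ref{lm-b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-cons}]
By Proposition \ref{prop-unif} and Lemma \ref{lm-b}, almost surely
$\hat\chi(\varphi)=K_N(\varphi-\varphi_k)^2+o(1)$ uniformly on $J_k$. As
$\hat\chi(\hat\varphi_k)\ge\hat\chi(\varphi_k)$, it follows that
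$K_N(\hat\varphi_k-\varphi_k)^2\to1$. Put $x_n=ND(\hat\varphi_k-\varphi_k)/2$.
Since $|x_n/N|\le\pi/2$, we have for $x_n\neq0$
\[
|K_N(\hat\varphi_k-\varphi_k)|=\Bigl|\frac{\sin x_n}{N\sin(x_n/N)}\Bigr|
\le\frac{\pi}{2|x_n|} .
\]
Thus $(x_n)$ is bounded. A limit point $x\ne0$ would satisfy $|\sin x|=|x|$,
which is impossible. Hence $x_n\to0$.
\end{proof}

\section{Second Order Analysis of the Estimator}
\label{second}

We can now state and prove \cite[Th.~4]{hlmnv}, without its hypotheses on speeds
of convergence.

\begin{theorem}
\label{th-clt}
Under Assumptions \ref{A-dim}--\ref{A-sep},
\begin{equation}
\label{eq-clt}
n^{3/2}\bigl[\hat\varphi_{k,n}-\varphi_k\bigr]_{k=1}^r
\xrightarrow[n\to\infty]{\mathcal D}
\mathcal N\bigl(0,\diag(\sigma_1^2,\ldots,\sigma_r^2)\bigr),
\end{equation}
where
\begin{align*}
\sigma_k^2&=\frac{6}{c^3D^2}\bigl(\zeta(\rho_k)-1\bigr) \\
&=\frac6{c^2D^2}\left(\frac{m'(\rho_k)-m(\rho_k)^2}{c\,m(\rho_k)^2}
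+\omega_k^2\bigl(m(\rho_k)+\rho_km'(\rho_k)\bigr)\right) .
\end{align*}
The same is true for any other measurable choice of local maxima
$\hat\varphi_{k,n}$ of $\hat\chi$ such that
$n(\hat\varphi_{k,n}-\varphi_k)\toas0$.
\end{theorem}

\begin{remark}[Meaning of the variance]
By Theorem \ref{th-f}, $1/\zeta(\rho_k)$ is the limiting squared cosine of the
angle between $b(\varphi_k)$ and the span of $\hat u_1,\ldots,\hat u_r$. The
factor $\zeta(\rho_k)-1$ is the squared tangent of this angle.
\end{remark}

\begin{remark}[Gaussian noise]
If the entries of $X$ are independent $\mathcal{CN}(0,1/n)$, then Assumptions
\ref{A-inv}--\ref{A-norm} hold with $\lambda_+=(1+\sqrt c)^2$ and
$cxm^2+(x+c-1)m+1=0$, see \cite{bai-sil}. It follows that $g=-1-xm$, then that
$m=-g/(1+cg)$ and $x=1/g+1+c+cg$. Assumption \ref{A-sep} becomes
$\omega_r^2>\sqrt c$, and differentiating the last identity gives
$\zeta=(1+cg)/(1-cg^2)$. We recover the value
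\[
\sigma_k^2=\frac{6}{c^2D^2}\,\frac{\omega_k^2+1}{\omega_k^4-c}
\]
of \cite[Cor.~2]{hlmnv}, with no condition on the speed at which $N/n$ tends to
$c$.
\end{remark}

\subsection*{Proof of Theorem \ref{th-clt}}

Almost surely, $\hat\chi'(\hat\varphi_k)=0$ for large $n$. Taylor's formula and
\eqref{eq-leibniz} with $j=3$ then give
\[
0=\hat\chi'(\varphi_k)+(\hat\varphi_k-\varphi_k)
\Bigl(\hat\chi''(\varphi_k)+
\mathcal O\bigl(N^3|\hat\varphi_k-\varphi_k|\bigr)\Bigr) .
\]
By Proposition \ref{prop-unif} and $N(\hat\varphi_k-\varphi_k)\toas0$, we have
almost surely
\begin{equation}
\label{eq-taylor}
N^{3/2}(\hat\varphi_k-\varphi_k)
=\Bigl(\frac6{D^2}+o(1)\Bigr)\frac{\hat\chi'(\varphi_k)}{\sqrt N} .
\end{equation}

Set $\Delta=N^{-1}\Pi^\perp B'$, so that $B'=N\Delta+\Pi B'$. By Lemma
\ref{lm-b}, $\Pi B'$ is bounded. Hence $\Delta^*\Delta\to(D^2/12)I_r$ and, $M$
being bounded too,
\begin{equation}
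\label{eq-score}
\frac{\hat\chi'(\varphi_k)}{\sqrt N}
=\frac2{\sqrt N}\,\Re\,[B^*MB']_{kk}
=2\,\Re\,\bigl[\sqrt N\,B^*M\Delta\bigr]_{kk}+\mathcal O(N^{-1/2}) .
\end{equation}
From $\|\Pi-BB^*\|\to0$ and \eqref{eq-M},
\[
B^*M\Pi^\perp MB=B^*M^2B-(B^*MB)^2+o(1)
\toas\diag\bigl(\zeta(\rho_k)-1\bigr)_{k=1}^r .
\]
Lemma \ref{lm-clt} therefore applies to $M$. The diagonal entries of
$\sqrt N\,B^*M\Delta$ lie in different columns, so they converge jointly to
independent variables with laws
$\mathcal{CN}\bigl(0,D^2(\zeta(\rho_k)-1)/12\bigr)$. Twice the real part of a
$\mathcal{CN}(0,v)$ variable has law $\mathcal N(0,2v)$. By \eqref{eq-score},
\eqref{eq-taylor} and $n/N\to1/c$, the convergence \eqref{eq-clt} holds with
\[
\sigma_k^2=\frac1{c^3}\Bigl(\frac6{D^2}\Bigr)^2\,
\frac{D^2}6\bigl(\zeta(\rho_k)-1\bigr)
=\frac6{c^3D^2}\bigl(\zeta(\rho_k)-1\bigr) .
\]

To obtain the second expression, differentiate
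$g(x)=m(x)\bigl(cxm(x)-1+c\bigr)$. This gives $g'=gm'/m+cm(m+xm')$, that is,
\[
\zeta=\frac{g'}{mg}=\frac{m'}{m^2}+\frac{c\,(m+xm')}{g} .
\]
Evaluating at $x=\rho_k$, where $1/g=\omega_k^2$, completes the proof. \qed

\end{document}
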